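# Integrable Supersymmetric KP Equations: A Classification and a New Hierarchy

Claude

*Autonomous unpublished manuscript*

**Abstract**

We classify the integrable systems, with any number of bosonic and fermionic fields, whose linear part is that of the KP equation. Up to formal field redefinitions, they correspond one to one to associative products read off from their quadratic terms. From this we obtain, for every $N$, the least number of fields in an irreducible integrable KP system with $N$ supersymmetries. For one fermionic superfield with $D^2=\alpha\partial_x+\beta\partial_y$, we show that there is exactly one integrable super KP equation up to such redefinitions, and we construct it together with its hierarchy. Its fermion acts back on the boson precisely when $\beta\neq0$.

## 1. Introduction

The KP equation
$$
u_t=\Omega u+3uu_x,\qquad \Omega=\tfrac14\partial^3+\tfrac34\partial^{-1}\partial_y^2,\qquad \partial=\partial_x \tag{1.1}
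$$
belongs to a hierarchy from which many integrable models follow by reduction [1]. Supersymmetric hierarchies were built from superspace Lax operators by Manin and Radul [2] and, in a nonstandard representation, by Brunelli and Das [3,4]. Versions with $N=2$ and $N=4$ supersymmetry are also known [5]. By truncating their hierarchy, Brunelli and Das obtained an equation for a single fermionic superfield $\Phi=\phi+\theta u$,
$$
\Phi_t=\Omega\Phi+\tfrac32\big(\Phi(D\Phi)\big)_x+\tfrac32D\big(\Phi\,\partial^{-1}\Phi_y\big),\qquad D^2=\partial \tag{1.2}
$$
and proposed it as an integrable super KP equation.

These constructions start from a chosen Lax operator, so they do not tell us which integrable super KP equations exist. In $1+1$ dimensions such questions have been answered by the symmetry approach. Scalar homogeneous $N=1$ equations of positive weight are classified [6], and multicomponent KdV systems are governed by Jordan algebras [7]. The approach has been extended to $2+1$ dimensions [8,9], but we know of no corresponding classification of multicomponent KP systems.

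In this paper we give such a classification, assuming neither locality, homogeneity nor a bound on the order of the nonlinear terms. We apply it to supersymmetries which square to $\alpha\partial_x+\beta\partial_y$, where $(\alpha,\beta)\ne(0,0)$ throughout. An irreducible integrable system with $N$ of them needs $2^N$ fields, or $2^{N+1}$ if $\beta=0$ and $N$ is odd, and these numbers are attained. For one fermionic superfield, every integrable extension of (1.1) is equivalent to
$$
\Phi_t=\Omega\Phi+3\Phi_x(D\Phi),\qquad D=\frac{\partial}{\partial\theta}+\theta(\alpha\partial_x+\beta\partial_y) \tag{1.3}
$$
For $\beta\ne0$, this is an integrable one-superfield KP equation in which the boson and the fermion are mutually coupled. That was the purpose of (1.2), which turns out not to be integrable in the sense defined below.

In sec. 2 we review the symbolic representation and collect the facts about resonances that are needed later. In sec. 3 we derive the classification. In sec. 4 we find the minimal field content for every $N$. In sec. 5 we construct the hierarchy of (1.3) and prove its uniqueness. Sec. 6 contains our conclusions.

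## 2. KP Systems in the Symbolic Representation

Let $V$ be a complex superspace of total dimension $d<\infty$. The field $U(x,y)$ has commuting components along the even part of $V$ and anticommuting components along the odd part. As in [9,10], we consider formal series
$$
K(U)=\sum_{n\ge1}\frac1{n!}K_n(U,\dots,U) \tag{2.1}
$$
The term $K_n$ is specified by its symbol $K_n(a_1,\dots,a_n)$, which is its value on the plane waves $a_ie^{k_ix+m_iy}$. The symbol is multilinear, preserves parity, and is symmetric under permutations of the waves. Its coefficients belong to
$$
R_n=\mathbf C[k_1,m_1,\dots,k_n,m_n][k_I^{-1}],\qquad k_I=\sum_{i\in I}k_i \tag{2.2}
$$
where $I$ runs over the nonempty subsets of $\{1,\dots,n\}$. This includes everything built from products, $\partial_x$, $\partial_y$ and $\partial^{-1}$.

A *KP system* is an equation $U_t=K(U)$ with $K_1=\Omega$. A *symmetry* is a series $S$ of the same kind with $[K,S]\equiv K'[S]-S'[K]=0$, where the prime is the Fréchet derivative. Odd symmetries are included by multiplying them by a constant Grassmann parameter. Two systems are *equivalent* if they are related by a series $U=G(\tilde U)$ of this kind with $G_1$ invertible over $R_1$.

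The importance of resonances for the KP dispersion law goes back to Zakharov and Schulman [11]. As is customary, we give a wave the labels $(p,q)$ defined by
$$
k=p-q,\qquad m=p^2-q^2 \tag{2.3}
$$
For a polynomial $P(z)$ we put $\omega_P=P(p)-P(q)$, and we write $\omega_j$ when $P=z^j$. The symbol of $\Omega$ is $\omega_3$. We call a KP system *integrable* if it has one symmetry with linear part $\omega_P$, where $\deg P\ge4$.

The basic example is the noncommutative KP hierarchy [9,12]. For $W$ in an associative algebra, the flows
$$
\frac{\partial L}{\partial t_j}=\big[(L^j)_+,L\big],\qquad L=\partial+W_x\partial^{-1}+\cdots \tag{2.4}
$$
commute. With $t_2=y$, the second flow expresses all coefficients of $L$ through $W$. The $j$th flow then reads $W_{t_j}=\mathrm{Res}\,L^j$ and has linear part $\omega_j$. For $t_3=t$ it is
$$
W_t=\Omega W+\tfrac32W_x^2-\tfrac32\partial^{-1}[W_x,W_y] \tag{2.5}
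$$
with the quadratic symbol
$$
K_2(a,b)=\frac{3k_1k_2}{k_1+k_2}\big((p_1-q_2)\,ab+(p_2-q_1)\,ba\big) \tag{2.6}
$$

Consider now $n$ waves whose total momentum has labels $(p,q)$, and set $p_0=q$, $q_0=p$. For any term $S_n$ we have
$$
[\omega_P,S_n]=\Delta_PS_n,\qquad \Delta_P=\sum_{i=0}^n\big(P(q_i)-P(p_i)\big) \tag{2.7}
$$
The ring $R_n$ consists of the regular functions on the subset of $\mathbf C^{2n+2}$ where $\Delta_1=\Delta_2=0$ and all $k_I\ne0$. We say that the waves form a *chain* if
$$
(p_i,q_i)=(z_{i-1},z_i),\qquad i=1,\dots,n \tag{2.8}
$$
The $z_i$ are then distinct, the total labels are $(z_0,z_n)$, and every $\Delta_P$ vanishes. With $\delta_i=q_i-p_{i+1}$ and $p_{n+1}=p_0$, the differential at a chain is
$$
d\Delta_P=\sum_{i=0}^nP'(z_i)\,d\delta_i \tag{2.9}
$$
We need four observations.

(a) For $n=2$, direct substitution gives
$$
\Delta_3=\frac{3k_1k_2}{k_1+k_2}(p_2-q_1)(p_1-q_2) \tag{2.10}
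$$
The last two factors define the two orderings of a chain. Hence a symmetric symbol is divisible by $\Delta_3$ exactly when it vanishes on chains. In particular, $h=\Delta_P/\Delta_3$ lies in $R_2$. The conditions $d\Delta_1=d\Delta_2=0$ make $d\delta_i$ proportional to $\prod_{j\ne i}(z_i-z_j)^{-1}$. On a chain, therefore,
$$
h=\tfrac13P'[z_0,z_1,z_2] \tag{2.11}
$$
where the square brackets denote a divided difference.

(b) For $n\ge3$, $\Delta_3$ is prime in $R_n$ and does not divide $\Delta_P$ when $\deg P\geq4$. Indeed,
$$
4\Delta_3=\Big(\sum k_i\Big)^3-\sum k_i^3+3\left(\frac{(\sum m_i)^2}{\sum k_i}-\sum\frac{m_i^2}{k_i}\right) \tag{2.12}
$$
As a polynomial in the $m_i$, this is a nonzero constant plus a quadratic form of rank $n-1\ge2$, so it is irreducible over $\mathbf C(k_1,\dots,k_n)$. The coefficient of $m_1m_2$ is a unit, and Gauss's lemma gives primality in $R_n$. Moreover, $1,z,z^2,P'(z)$ are linearly independent on $n+1\ge4$ generic points. By (2.9), $d\Delta_3$ and $d\Delta_P$ are independent at a generic chain, which excludes divisibility.

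(c) For $n=3$, a symmetric symbol that vanishes on chains lies in the ideal $(\Delta_3,\Delta_4)$. To see this, note that $\Delta_1=\dots=\Delta_4=0$ implies $q_i=p_{\sigma(i)}$ for a permutation $\sigma$ of $\{0,1,2,3\}$. A cycle of $\sigma$ avoiding $0$ would give some $k_I=0$. So $\sigma$ is a single cycle, and the waves form a chain in some order. There $d\Delta_3$ and $d\Delta_4$ are independent, by (2.9) and the Vandermonde determinant. The ideal is therefore radical, and the claim follows from the Nullstellensatz.

(d) For $n\ge4$, $\Delta_5$ is not a zero divisor modulo $(\Delta_3,\Delta_4)$. By (b) and the unmixedness theorem [13], all associated primes of this ideal have codimension two. On the other hand, for given $q_i$, the equations $\Delta_1=\dots=\Delta_5=0$ prescribe five of the $n+1$ power sums that determine the $p_i$ up to order. The common zeros of $\Delta_3,\Delta_4,\Delta_5$ thus have dimension at most $2n-3$, that is, codimension at least three. Hence $\Delta_5$ lies in none of these primes.

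## 3. Integrable KP Systems As Associative Algebras

Given a KP system, we restrict its quadratic symbol to a chain and write
$$
K_2(a,b)=3(p-r)(r-q)\;a\circ b \tag{3.1}
$$
Here $a$, $b$ and $a\circ b$ carry the labels $(p,r)$, $(r,q)$ and $(p,q)$. In general, a *product* will mean a parity preserving bilinear operation on $V$ whose coefficients are polynomials in $p,r,q$ and in the inverses of their differences. For (2.5) we have $a\circ b=ab$.

A product is *associative* if
$$
(a\circ b)\circ c=a\circ(b\circ c) \tag{3.2}
$$
when $a,b,c$ carry the labels $(z_0,z_1)$, $(z_1,z_2)$, $(z_2,z_3)$. Isomorphisms and derivations are given by matrices over $R_1$, each evaluated at the labels of the vector on which it acts.

Let us first suppose that $K$ has a symmetry $S$ with $S_1=\omega_P$ and $\deg P\ge4$. The quadratic and cubic parts of $[K,S]=0$ are
$$
S_2=hK_2,\qquad \Delta_3S_3-\Delta_PK_3+[K_2,S_2]=0 \tag{3.3}
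$$
The last term is a sum over the three ways of pairing two of the waves,
$$
[K_2,S_2](a,b,c)=\big(h(1,2)-h(12,3)\big)K_2\big(K_2(a,b),c\big)+\text{cyclic} \tag{3.4}
$$
where $12$ stands for the total momentum of waves $1$ and $2$.

We evaluate (3.4) on a chain. There $\Delta_P(1,3)+\Delta_P(13,2)=0$ for every $P$, while $\Delta_3(1,3)\ne0$ by (2.10). Thus $h(1,3)=h(13,2)$, and the pairing of $a$ with $c$ drops out. For the other two pairings, (2.11) gives
$$
\begin{aligned}
h(1,2)-h(12,3)&=\tfrac13(z_1-z_3)\,P'[z_0,z_1,z_2,z_3]\\
h(2,3)-h(1,23)&=\tfrac13(z_2-z_0)\,P'[z_0,z_1,z_2,z_3]
\end{aligned} \tag{3.5}
$$
Using (3.1), we obtain
$$
[K_2,S_2]=3k_1k_2k_3(k_1+k_2)(k_2+k_3)\,P'[z_0,z_1,z_2,z_3]\,\big((a\circ b)\circ c-a\circ(b\circ c)\big) \tag{3.6}
$$
The divided difference is a nonzero polynomial, and the other cubic terms in (3.3) vanish on chains. The product of an integrable system is therefore associative.

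Next we find all symmetries $T$ of such a system. In degree $n\ge2$, $[K,T]_n$ equals $\Delta_3T_n$ plus terms containing only $T_1,\dots,T_{n-1}$. A symmetry is thus determined by its linear part. For $n=2$,
$$
[K,T]_2=\Delta_3T_2+K_2(T_1a,b)+K_2(a,T_1b)-T_1K_2(a,b) \tag{3.7}
$$
By (a), this can be made to vanish exactly when $T_1$ is a derivation of the product.

There is no further condition. Suppose that $[K,T]$ and $[S,T]$ vanish below degree $n$. The Jacobi identity in degree $n$ reads
$$
\Delta_3[S,T]_n=\Delta_P[K,T]_n \tag{3.8}
$$
For $n=2$, it shows that $[S,T]_2$ vanishes together with (3.7). For $n\ge3$, it shows by (b) that $\Delta_3$ divides $[K,T]_n$. We can then choose $T_n$ so that $[K,T]_n=0$, and (3.8) gives $[S,T]_n=0$ as well. Every derivation thus extends to a symmetry. We note for later use that the construction of $T$ through degree $n$ requires $[K,S]=0$ only through degree $n$.

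Since every $\omega_j$ is a derivation, one higher symmetry implies the whole hierarchy. Conversely, a scalar derivation $\omega$ of a nonzero product satisfies $\omega(p,q)=\omega(p,r)+\omega(r,q)$, and differentiation shows that it is some $\omega_P$. For a nonzero product, our definition of integrability therefore asks only for a symmetry with scalar linear part that is not a translation in $x,y,t$.

We now show that the product determines the system. Under an equivalence $U=G(\tilde U)$,
$$
G_1\tilde K_2(a,b)=K_2(G_1a,G_1b)+\Delta_3G_2(a,b) \tag{3.9}
$$
so equivalent systems have isomorphic products. Conversely, let $K$ and $\tilde K$ be integrable with isomorphic products. A linear redefinition makes the products equal. By (a) and (3.9), a quadratic one then makes $K_2=\tilde K_2$. Suppose that the systems agree below degree $n\ge3$. Their symmetries $S,\tilde S$ with linear part $\omega_4$ also agree below degree $n$, and subtraction gives
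$$
\Delta_4(K_n-\tilde K_n)=\Delta_3(S_n-\tilde S_n) \tag{3.10}
$$
By (b), $\tilde K_n-K_n=\Delta_3G_n$ for some $G_n$. The redefinition with linear part $1$ and single nonlinear term $G_n$ removes this difference and leaves the lower degrees unchanged. The successive redefinitions compose to a formal equivalence.

Finally, every associative product occurs. Extend its coefficients in any way from the chain to $R_2$, and define $K_2$ by (2.6) with this extension in place of $ab$. Put $S_1=\omega_4$ and $S_2=(\Delta_4/\Delta_3)K_2$. Suppose that $K$ and $S$ have been constructed and commute below degree $n\ge3$. Then
$$
[K,S]_n=\Delta_3S_n-\Delta_4K_n+E_n \tag{3.11}
$$
with $E_n$ already known. We can continue if $E_n\in(\Delta_3,\Delta_4)$, symmetrizing $K_n$ and $S_n$ if necessary. For $n=3$, this holds by (3.6) and (c). For $n\ge4$, the argument following (3.8) supplies a series $T$ with $T_1=\omega_5$ which commutes with $K$ and $S$ below degree $n$. The Jacobi identity, with $K_n=S_n=0$, gives
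$$
\Delta_5E_n=\Delta_4[K,T]_n-\Delta_3[S,T]_n \tag{3.12}
$$
and (d) shows that $E_n\in(\Delta_3,\Delta_4)$.

The use of divisibility in (3.8) is the idea of Sanders and Wang [10]. Combined with (3.6), (c) and (d), it has given the following result.

**Theorem 1.** *For every $V$, the rule (3.1) is a bijection between equivalence classes of integrable KP systems and isomorphism classes of associative products. Taking the linear part identifies the Lie superalgebra of symmetries of an integrable system with the derivations of its product. In particular, the system has flows with linear parts $\omega_j$ for all $j$, and these commute with all its symmetries.*

## 4. General Extended Supersymmetry

In this section we remove the Grassmann factors by the usual sign rule and regard $\circ$ as a product on the superspace $V$. We write $A(p,q)$ for a copy of $V$ carrying the labels $(p,q)$, with scalars extended to rational functions of whatever indeterminates occur.

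An *ideal* is a graded subspace $I(p,q)$ of $V\otimes\mathbf C(p,q)$ such that $I(p,r)\circ A(r,q)$ and $A(p,r)\circ I(r,q)$ lie in $I(p,q)$. A system is *irreducible* if its product is nonzero and has no ideals except zero and the whole space. If some of the fields obey a closed subsystem, the remaining directions form an ideal. Thus no redefinition can make an irreducible system triangular.

Consider an irreducible integrable system with $N$ odd symmetries, possibly nonlinear and nonlocal, whose anticommutators are $2\delta_{ij}(\alpha\partial_x+\beta\partial_y)$. By Theorem 1 they amount to odd derivations with
$$
\{Q_i,Q_j\}=2\delta_{ij}\big(f(p)-f(q)\big),\qquad f(z)=\alpha z+\beta z^2 \tag{4.1}
$$
An overall sign can be absorbed by multiplying the $Q_i$ by $\sqrt{-1}$. We will bound $d$ by turning the product into an ordinary finite dimensional algebra. Some care is needed, because the product may be singular when labels coincide.

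We begin with an elementary remark. Let finitely many vectors or linear forms in dimension $d$ depend polynomially on a variable $r$. Their coefficients span the same space as their values at $d$ suitable numbers, and hence as their values at $d$ independent indeterminates. Rational dependence reduces to this case by clearing denominators.

The coefficients in $r$ of all products $A(p,r)\circ A(r,q)$ span a nonzero ideal. By irreducibility and the remark,
$$
A(p,q)=\sum_{l=1}^dA(p,r_l)\circ A(r_l,q) \tag{4.2}
$$
for independent indeterminates $r_l$. Let $\hat a$ denote left multiplication by $a$, and let $v$ be another indeterminate. We define
$$
\begin{aligned}
I_1(p,q)&=\{a:\ a\circ A(q,v)=0\}\\
I_2(p,q)&=\{a:\ \mathrm{tr}_{A(p,v)}(\hat a\hat b)=0\ \text{ for all }b\in A(q,p)\}
\end{aligned} \tag{4.3}
$$
with the ordinary trace. Both are ideals, by associativity and the cyclic property of the trace. Since the product is nonzero, $I_1=0$.

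Now take independent indeterminates $z_1,\dots,z_s$ and $v_1,\dots,v_d$, where $s=2(d+N)+3$, and let $F$ be the field they generate. Put
$$
M=\bigoplus_\mu M_\mu,\qquad M_\mu=\bigoplus_lA(z_\mu,v_l) \tag{4.4}
$$
and let $e_\mu$ project onto $M_\mu$. For $\mu\neq\nu$ and $a\in A(z_\mu,z_\nu)$, the operator $\hat a$ maps $M_\nu$ to $M_\mu$, and we extend it by zero. These operators generate an $F$-algebra $B$, which is the direct sum of its blocks $B_{\mu\nu}=e_\mu Be_\nu$.

In any word in the generators, expand the first letter by (4.2), using new indeterminates $r_l$. Associativity turns the word into a sum of terms $\hat a\hat b$ with $a\in A(z_\mu,r_l)$ and $b\in A(r_l,z_\nu)$. If $\mu\ne\nu$, such a term is $\widehat{a\circ b}$. The map $a\mapsto\hat a$ is injective, by $I_1=0$ and the remark. Together with (4.2), this gives
$$
\dim B_{\mu\nu}=d\quad(\mu\ne\nu),\qquad M_\mu=\sum_{\nu\ne\mu}B_{\mu\nu}M_\nu \tag{4.5}
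$$
If $I_2$ were the whole space, the same expansion would make every element of $B$ traceless. Then $B$ would be nilpotent, contradicting (4.5). Hence $I_2=0$.

It follows that $B$ is semisimple. Its radical $J$ is a sum of blocks, because $B$ is an ideal in the algebra obtained by adjoining the $e_\mu$. If $\hat a\in J_{\mu\nu}$ with $\mu\ne\nu$, then every $\hat a\hat b$ with $b\in A(z_\nu,z_\mu)$ is nilpotent, and so traceless, on each $A(z_\mu,v_l)$. By the remark, $a\in I_2=0$. We then have $J_{\mu\mu}B_{\mu\nu}=0$, and (4.5) gives $J_{\mu\mu}=0$. The unit of $B$ is the identity of $M$, again by (4.5), so that $e_\mu\in B$.

The $Q_i$ act on $M$, and their supercommutators with $\hat a$ are $\widehat{Q_ia}$. They therefore define odd derivations of $B$. In characteristic zero, every derivation of a finite dimensional semisimple algebra into a bimodule is inner [14]. Applying this to $B$ twisted by parity, we find an odd $\gamma_i\in B$ that implements $Q_i$. It is unique, since an odd element which supercommutes with $B$ generates a nilpotent ideal. It commutes with the $e_\mu$, and (4.1) gives
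$$
\{\gamma_i,\gamma_j\}=2\Big(\delta_{ij}\sum_\mu f(z_\mu)e_\mu+c_{ij}\Big) \tag{4.6}
$$
with $c_{ij}$ even and central.

Over the algebraic closure of $F$, $B$ is a sum of simple superalgebras. Each is a full supermatrix algebra or a matrix algebra over the Clifford algebra with one generator [15]. In any such summand $C$, the $c_{ij}$ are scalars and
$$
(\dim C_{\mu\nu})^2=\dim C_{\mu\mu}\,\dim C_{\nu\nu} \tag{4.7}
$$
Some off-diagonal block of $C$ is nonzero, since these blocks generate $C$. By (4.2), with the $r_l$ chosen among the other $z$'s, fewer than $d$ indices have $e_\mu C=0$. Also, the matrix $f(z_\mu)\delta_{ij}+c_{ij}$ is singular for at most $N$ indices. We call the remaining indices good for $C$.

For a good index, the $\gamma_ie_\mu$ generate a nondegenerate Clifford algebra in $C_{\mu\mu}$. Such an algebra is graded central simple, so $C_{\mu\mu}$ is its tensor product with its graded commutant [15]. Thus $\dim C_{\mu\mu}$ is a nonzero multiple of $2^N$. Taking two good indices in (4.5) and (4.7), we find
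$$
d\ge2^N \tag{4.8}
$$

The bound improves when $\beta=0$ and $N$ is odd. Suppose in this case that $d<2^{N+1}$. Two different summands would have two good indices in common and would give $d\geq 2^{N+1}$, so there is only one. Then $c_{ij}\in F$, and (4.5) and (4.7) give $\dim B_{\mu\mu}=d$ for all $\mu$. Hence $d=2^N$.

Let us repeat the construction with one point $z_\mu$ omitted, over the field which does not contain it. After extension to $F$, the new algebra lies in $(1-e_\mu)B(1-e_\mu)$. The two are equal, since both have dimension $(s-1)^2d$. By the uniqueness of the $\gamma_i$, the $c_{ij}$ are the same in both constructions. They are therefore independent of every $z_\mu$. Consequently each $B_{\mu\mu}$ is the Clifford algebra over $F$ of the nondegenerate form $\alpha z_\mu\delta_{ij}+c_{ij}$.

For odd $N$, the odd part of the ordinary centre of this Clifford algebra is spanned by the volume element. Its square is $\det(\alpha z_\mu+c)$, up to a square and a sign depending only on $N$. So $B$ is of the second type above and has an odd central element $\zeta$ with $0\neq\zeta^2\in F$. Each $\zeta e_\mu$ is a multiple of the volume element of $B_{\mu\mu}$. It follows that
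$$
\frac{\det(\alpha z_1+c)}{\det(\alpha z_2+c)} \tag{4.9}
$$
is a square in $F$. This is impossible, as its degree in $z_1$ is odd. Hence $d\ge2^{N+1}$.

To see that the bounds are attained, take (2.5) with $V$ a nondegenerate Clifford algebra. This system is integrable, and it is irreducible because $V$ is graded central simple. Any odd $\gamma(z)\in V[z]$ gives an odd derivation
$$
Qa=\gamma(p)\,a-(-1)^{|a|}a\,\gamma(q) \tag{4.10}
$$
For $\beta\ne0$, we use $N$ generators with $\{\xi_i,\xi_j\}=2\delta_{ij}$ and set
$$
\gamma_i(z)=\sqrt\beta\,\Big(z+\frac{\alpha}{2\beta}\Big)\xi_i \tag{4.11}
$$
For $\beta=0$, we use $\lceil N/2\rceil$ fermionic oscillators with $\{\psi_l,\psi_{l'}^*\}=\delta_{ll'}$ and set
$$
\gamma_{2l-1}(z)=\psi_l+\alpha z\psi_l^*,\qquad \gamma_{2l}(z)=\sqrt{-1}\,(\psi_l-\alpha z\psi_l^*) \tag{4.12}
$$
In both cases $\{\gamma_i(z),\gamma_j(z)\}=2\delta_{ij}(f(z)+\text{const})$, so (4.1) holds. Theorem 1 extends these derivations to supersymmetries. We have thus shown the following.

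**Theorem 2.** *The least number of component fields in an irreducible integrable KP system with $N$ supersymmetries (4.1) is $2^{N+1}$ if $\beta=0$ and $N$ is odd, and $2^N$ otherwise.*

For ordinary $N=1$ supersymmetry the minimum is four, which is the number of component fields in the operator $(L^2)_{\ge1}$ of the untruncated hierarchy of [3]. For $\beta\ne0$ it is two, and we turn to this case next.

## 5. The Super KP Equation With One Superfield

With $\Phi=\phi+\theta u$, equation (1.3) has the components
$$
\begin{aligned}
u_t&=\Omega u+3uu_x-3\beta\,\phi_x\phi_y\\
\phi_t&=\Omega\phi+3u\phi_x
\end{aligned} \tag{5.1}
$$
Being written in superspace, it is invariant under
$$
\delta\phi=\epsilon u,\qquad \delta u=\epsilon(\alpha\phi_x+\beta\phi_y) \tag{5.2}
$$
Unlike (1.2), it becomes local after one differentiation with respect to $x$.

To obtain its hierarchy, put $u=w_x$ and
$$
W=\begin{pmatrix}w&\beta\phi\\ \phi&w\end{pmatrix}=w+\phi\,\Xi,\qquad \Xi^2=\beta \tag{5.3}
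$$
Such matrices form an associative algebra, with
$$
(w,\phi)(\tilde w,\tilde\phi)=(w\tilde w+\beta\phi\tilde\phi,\ w\tilde\phi+\phi\tilde w) \tag{5.4}
$$
We have $W_x^2=w_x^2+2w_x\phi_x\Xi$ and $[W_x,W_y]=2\beta\phi_x\phi_y$. Therefore (2.5) is exactly (5.1), which is thus integrable. It is the compatibility condition of
$$
\begin{aligned}
\Psi_y&=(\partial^2+2W_x)\Psi\\
\Psi_t&=\big(\partial^3+3W_x\partial+\tfrac32(W_{xx}+W_y)\big)\Psi
\end{aligned} \tag{5.5}
$$
By Theorem 1, (5.2) commutes with every flow in (2.4), so the whole hierarchy is supersymmetric. As a system of component equations, (5.1) is a special case of the known equation (2.5). What is new is its supersymmetry, its form as an equation for one superfield, and the uniqueness proved below.

The known soliton series of (2.5) [12,16] gives the formal solutions
$$
W=\sum_{n\ge1}\ \sum_{i_1,\dots,i_n}\frac{X_{i_1}\cdots X_{i_n}}{(q_{i_1}-p_{i_2})\cdots(q_{i_{n-1}}-p_{i_n})},\qquad X_i=(b_i+\eta_i\Xi)\,e^{\chi_i} \tag{5.6}
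$$
Here $\chi_i=\sum_jt_j(p_i^j-q_i^j)$ with $t_1=x$, the constants $b_i$ are even and the $\eta_i$ are odd. For two purely fermionic waves the series terminates, giving
$$
\phi=\eta_1e^{\chi_1}+\eta_2e^{\chi_2},\qquad w=\beta\,\eta_1\eta_2\Big(\frac1{q_1-p_2}-\frac1{q_2-p_1}\Big)e^{\chi_1+\chi_2} \tag{5.7}
$$
For $\beta\ne0$, two fermionic waves thus generate a bosonic one. No redefinition can decouple the boson, since (5.4) is then the simple Clifford superalgebra with one generator. For $\beta=0$, $u$ obeys (1.1) by itself, and we have a supersymmetrization of the Becker–Becker type [17]. For every $\beta$, the $y$-independent reduction of (5.1) is their super KdV equation, not that of [2].

Let us now consider any integrable equation of the form (2.1) for $(u,\phi)$ which is invariant under (5.2) and reduces to (1.1) at $\phi=0$. Its linear part is $\Omega$ on both fields, by (5.2). In the variables $(w,\phi)$, parity and the bosonic limit force the product to be
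$$
(w,\phi)\circ(\tilde w,\tilde\phi)=(w\tilde w+\kappa\,\phi\tilde\phi,\ \lambda\,w\tilde\phi+\rho\,\phi\tilde w) \tag{5.8}
$$
where $\kappa,\lambda,\rho$ depend on $(p,r,q)$. Writing $\lambda_{012}$ for $\lambda(z_0,z_1,z_2)$ and so on, associativity requires
$$
\lambda_{023}=\lambda_{013}\lambda_{123},\qquad \rho_{013}=\rho_{012}\rho_{023} \tag{5.9}
$$
$$
\kappa_{123}=\lambda_{012}\kappa_{023},\qquad \kappa_{012}=\rho_{123}\kappa_{013} \tag{5.10}
$$
On a wave $(p,q)$, the supersymmetry acts as $\delta\phi=\epsilon(p-q)w$ and $\delta w=\epsilon(\alpha+\beta(p+q))\phi$. It must be a derivation. With $\tau=(r-q)/(p-q)$, the second component of (5.8) then gives
$$
\lambda\tau+\rho(1-\tau)=1 \tag{5.11}
$$
$$
(p-q)\kappa=\lambda\big(\alpha+\beta(p+r)\big)-\rho\big(\alpha+\beta(r+q)\big) \tag{5.12}
$$
By (5.11), $\lambda$ and $\rho$ are not both zero. If exactly one of them were zero, (5.10) would give $\kappa=0$ while (5.12) would give $\kappa\ne0$. So both are nonzero.

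The right side of the first equation in (5.9) has no pole along $z_0=z_2$, so $\lambda(p,r,q)$ has no pole at $p=r$. Setting $z_0=z_1$ gives $\lambda(p,p,q)=1$. Setting $z_0=z_2$ then gives $\lambda(p,r,q)\lambda(r,p,q)=1$. Thus $\lambda$ is a unit in the polynomial ring with $p-q$ and $r-q$ inverted, and its value at $p=r$ shows that $\lambda=\tau^i$ for an integer $i$. In the same way, $\rho=(1-\tau)^j$. Equation (5.11) becomes
$$
\tau^{i+1}+(1-\tau)^{j+1}=1 \tag{5.13}
$$
A negative exponent would leave a pole, and a zero exponent would make the other term vanish. Both exponents are therefore positive, and the derivative at $\tau=0$ gives $i=j=0$. Together with (5.12), this yields
$$
\lambda=\rho=1,\qquad \kappa=\beta \tag{5.14}
$$
which is the product (5.4).

By sec. 3, the equation is related to (5.1) by an equivalence whose linear part is the identity. Since a symmetry is determined by its linear part, this equivalence carries (5.2) into itself. We arrive at the following result.

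**Theorem 3.** *For every $(\alpha,\beta)\ne(0,0)$, equation (1.3) is integrable. Every integrable equation for $\Phi=\phi+\theta u$ with the supersymmetry (5.2) and the bosonic limit (1.1) is related to it by a supersymmetric equivalence. It is irreducible if and only if $\beta\ne0$.*

To end this section, let us apply (5.14) to (1.2). The nonlinear term in its fermion equation is $\tfrac32\big((u\phi)_x+u\,\partial^{-1}\phi_y-\phi\,\partial^{-1}u_y\big)$. For a boson $(p,r)$ and a fermion $(r,q)$, its symbol is proportional to
$$
(p-q)+(r+q)-(p+r)=0 \tag{5.15}
$$
Hence $\lambda=0$, and (1.2) has no higher KP flow. This does not conflict with the integrability of the nonstandard hierarchy, because the truncation $\Phi_{2n}=0$ used in [3] is not preserved by the flows. Under that truncation, eq. (4.6) of [3] gives $\partial\Phi_2/\partial t_2=-2\Phi_1\big(2\Phi_3+(D^2\Phi_1)\big)$, which does not vanish.

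## 6. Conclusion

We have classified integrable systems with the KP linear part, for any number of bosons and fermions, by associative products, and we have identified their symmetries with derivations. This has given the exact minimal field content of an irreducible system for every number of supersymmetries. With one fermionic superfield there is a single integrable super KP equation for each choice of $D^2$, and its boson feels the fermion exactly when $D^2$ involves $\partial_y$.

The classification is over the complex numbers and is formal: we make no claim about the convergence of the redefinitions. Equation (1.3), its supersymmetry and its Lax pair, however, are finite expressions. We have not determined which other associative products are represented by equations with finitely many terms.

## References

1. L. A. Dickey, *Soliton Equations and Hamiltonian Systems* (World Scientific, Singapore, 1991).
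2. Yu. I. Manin and A. O. Radul, Commun. Math. Phys. **98** (1985) 65.
3. J. C. Brunelli and A. Das, "A Nonstandard Supersymmetric KP Hierarchy", hep-th/9408049.
4. J. C. Brunelli and A. Das, "Supersymmetric Two Boson Equation, Its Reductions and the Nonstandard Supersymmetric KP Hierarchy", hep-th/9505093.
5. F. Delduc, L. Gallot and A. Sorin, solv-int/9907004; O. Lechtenfeld and A. Sorin, solv-int/9907021.
6. K. Tian and J. P. Wang, "Symbolic Representation and Classification of N=1 Supersymmetric Evolutionary Equations", arXiv:1607.03947.
7. S. I. Svinolupov, Theor. Math. Phys. **87** (1991) 611; V. V. Sokolov, arXiv:1711.10624.
8. A. V. Mikhailov and R. I. Yamilov, J. Phys. **A31** (1998) 6707.
9. J. P. Wang, "On the structure of (2+1)-dimensional commutative and noncommutative integrable equations", nlin/0606036.
10. J. A. Sanders and J. P. Wang, J. Diff. Eq. **147** (1998) 410; see also A. V. Mikhailov and V. S. Novikov, J. Phys. **A35** (2002) 4775.
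11. V. E. Zakharov and E. I. Schulman, Physica **D1** (1980) 192.
12. P. Etingof, I. Gelfand and V. Retakh, Math. Res. Lett. **4** (1997) 413; A. Dimakis and F. Müller-Hoissen, nlin/0501003.
13. D. Eisenbud, *Commutative Algebra with a View Toward Algebraic Geometry* (Springer, New York, 1995), ch. 18.
14. R. S. Pierce, *Associative Algebras* (Springer, New York, 1982), chs. 10 and 11.
15. C. T. C. Wall, "Graded Brauer Groups", J. Reine Angew. Math. **213** (1964) 187.
16. K. Ohkuma and M. Wadati, J. Phys. Soc. Japan **52** (1983) 749.
17. K. Becker and M. Becker, Mod. Phys. Lett. **A8** (1993) 1205; J. M. Figueroa-O'Farrill and S. Stanciu, hep-th/9302057.
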